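\documentclass{amsart}
\usepackage{amssymb,amsthm,mathpartir,stmaryrd,url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Th}{\mathbb{S}}
\newcommand{\TT}{\mathbf{TT}_{\Th}}
\newcommand{\TTP}{\mathbf{TT}_{\mathbb{P}}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\con}[1]{\mathsf{#1}}
\newcommand{\Ty}{\con{Ty}}
\newcommand{\Tm}{\con{Tm}}
\newcommand{\Ne}{\con{Ne}}
\newcommand{\nf}{\con{nf}}
\newcommand{\Id}{\con{Id}}
\newcommand{\El}{\con{El}}
\newcommand{\Uni}{\con{U}}
\newcommand{\obs}{\con{obs}}
\newcommand{\hd}{\con{hd}}
\newcommand{\up}{\con{up}}
\newcommand{\rfl}{\mathord{\uparrow}}
\newcommand{\hk}{\hookrightarrow}
\newcommand{\ext}[4]{\langle(#1)\to #2\mid #3\hk #4\rangle}
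\newcommand{\ev}[1]{\llbracket #1\rrbracket}
\newcommand{\bu}{^{\bullet}}

\title{Deciding equality for extension types over a coherent theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Extension types impose an equation on a term whenever a given proposition holds. Gratzer, Sterling, Angiuli, Coquand and Birkedal proved normalization and decidability of equality when the propositions form a meet semilattice. We prove normalization when they come from an arbitrary coherent theory, with variables, disjunctions, existential quantifiers and the corresponding case splits, and we determine exactly when definitional equality is decidable. Decidability of entailment is not enough, even for a finitely axiomatized theory or a distributive lattice. The necessary and sufficient condition is that one can decide whether there is a finite chain of homomorphisms between models along which prescribed propositions hold and fail. In particular, equality is decidable in the simplicial type theory of Riehl and Shulman.
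\end{abstract}

\maketitle

\section{Introduction}

In dependent type theory, an \emph{extension type} classifies the terms that agree definitionally with a given partial term whenever some proposition holds. These propositions are not types. They belong to a separate logic, carry no proof terms, and are meant to be discharged by the type checker. The logic depends on the application:
\begin{itemize}
\item \emph{Controlled unfolding}: Gratzer, Sterling, Angiuli, Coquand and Birkedal \cite{GSACB} attach to each definition a proposition saying that it may be unfolded. These propositions form a meet semilattice.
\item \emph{Cubical type theory}: Propositions describe faces of cubes. They contain variables and disjunctions, and terms may be defined by cases on a disjunction.
\item \emph{Simplicial type theory}: Riehl and Shulman \cite{RS} allow a quantifier-free coherent theory, which they specialize to that of a total order with distinct endpoints.
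\end{itemize}

Normalization and decidability of definitional equality are known for meet semilattices \cite{GSACB} and for Cartesian cubical type theory \cite{SA}. One would like a single theorem for all such logics, and the obvious candidate is that definitional equality is decidable whenever entailment between propositions is. We show that normalization holds for every coherent logic, that the obvious candidate is false, and what should replace it.

\subsection{Contributions}
We study Martin-L\"of type theory with a universe, extension types and case splitting over an arbitrary coherent theory $\Th$. We call this calculus $\TT$. When $\Th$ is the theory of a meet semilattice $\mathbb P$, it validates all the rules of the core calculus $\TTP$ of \cite{GSACB}.

With no hypothesis on $\Th$, we prove that every type and term has a normal form (Theorem~\ref{thm:norm}) and that type formers are injective (Corollary~\ref{cor:inj}). Equality of two normal forms is expressed by an explicit formula in the language of $\Th$ (Theorem~\ref{thm:compare}).

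Our main result (Theorem~\ref{thm:main}) is that, for recursively axiomatized $\Th$, definitional equality is decidable \emph{if and only if} the following problem is: given propositions $\phi_0,\psi_0,\dots,\phi_k,\psi_k$, is there a chain of homomorphisms
\[ M_0\to M_1\to\dots\to M_k \]
between models of $\Th$, with a compatible assignment of the variables, such that $\phi_j$ holds and $\psi_j$ fails in $M_j$? The case $k=0$ is the entailment problem.

The criterion is met by every Horn theory with decidable entailment, which includes the setting of \cite{GSACB}. It is also met by linear arithmetic and by the interval of Riehl and Shulman (Corollary~\ref{cor:instances}); we know of no earlier proof that equality in simplicial type theory is decidable. It fails for a finitely axiomatized theory whose entailment problem is in coNP (Theorem~\ref{thm:finite}). It also fails for a distributive lattice with decidable order, and no fixed bound on $k$ suffices in the criterion (Theorem~\ref{thm:hierarchy}).

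The normalization proof is a gluing argument in a topos of sheaves, using the stabilized neutrals of Sterling and Angiuli \cite{SA}. Unlike \cite{GSACB}, we use a classical metatheory, namely ZFC with Grothendieck universes. Unlike \cite{SA}, we do not treat Kan operations.

\subsection{Outline}
Section~\ref{sec:example} shows by example how case splitting affects equality, and Section~\ref{sec:calculus} defines $\TT$. We prove normalization in Section~\ref{sec:meta} and the criterion for decidability in Section~\ref{sec:decide}. Section~\ref{sec:cases} applies the criterion in both directions, and Section~\ref{sec:related} discusses related work.

\section{Case splitting by example}\label{sec:example}

In this section we use the notation of \cite{GSACB}. The type $\{p\}A$ has elements $\langle p\rangle a$, where $a:A$ is checked assuming $p$. The type $\{A\mid p\hk a\}$ classifies the elements of $A$ that equal $a$ when $p$ holds. We leave the coercions for the latter implicit.

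\subsection{An equation with a hidden case split}
Consider two constants, which unfold when $r$ and $q$ hold respectively:
\[ y:\{\Nat\mid r\hk 0\},\qquad f:\{(\{q\}\Nat)\to\Nat\mid q\hk\lambda z.\,0\}. \]
We ask whether
\begin{equation}\label{eq:example}
f(\langle q\rangle y)=f(\langle q\rangle 0):\Nat .
\end{equation}
If no axiom relates $q$ and $r$, the answer is no (Example~\ref{ex:formula}). Now adjoin a fresh proposition $s$ with the axioms
\[ \top\vdash q\vee s,\qquad q\wedge s\vdash r. \]
No entailment between propositions built from $q$ and $r$ has changed, because any valuation of $q$ and $r$ extends to a model by making $s$ true exactly when $q$ is false. Nevertheless \eqref{eq:example} becomes derivable by splitting on $q\vee s$. Under $q$, both sides unfold to $0$. Under $s$, the arguments of $f$ are compared assuming $q\wedge s$, so $y$ unfolds to $0$.

A type checker may therefore have to split on a proposition that occurs in neither the terms, their type, nor their context.

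\subsection{Chains of valuations}
Equation \eqref{eq:example} turns out to hold exactly when the formula $q\vee(q\to r)$ is valid in the sense of Kripke. A countermodel is a pair of valuations $M_0\subseteq M_1$ such that $q$ is false in $M_0$, while $q$ is true and $r$ is false in $M_1$. The axioms for $s$ allow each of these two situations separately. They rule out the pair, since $s$ must hold in $M_0$ and then persists to $M_1$. Entailment looks at one model at a time, whereas definitional equality also detects the homomorphisms between models.

\section{A core calculus with shapes}\label{sec:calculus}

\subsection{Shape theories}

\begin{definition}
A \emph{shape theory} $\Th$ consists of a many-sorted first-order signature, a class of \emph{propositions}, and a set of axioms $\phi\vdash\psi$ between propositions. The propositions are either all the coherent formulas, built from atomic formulas (including equations) by $\top,\wedge,\bot,\vee,\exists$, or just the quantifier-free ones. We treat both cases at once. The theory is \emph{effective} if its signature is computable and its axioms are recursively enumerable.
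\end{definition}

Models are valued in sets, and sorts may be empty. Homomorphisms preserve operations and relations, and hence all propositions. We write $\phi\vdash\psi$, relative to a list of variables, if the sequent holds in all models. For effective $\Th$ this relation is recursively enumerable, by the completeness theorem.

A \emph{shape context} $\Theta=(\Xi\mid\theta)$ is a list $\Xi$ of sorted variables with a proposition $\theta$, taken up to equivalence. We write $\Theta\vdash\phi$ for $\theta\vdash\phi$, and $\Theta,\bar x,\phi$ for $(\Xi,\bar x\mid\theta\wedge\phi)$. A morphism $\Theta'\to\Theta$ is a tuple $\sigma$ of terms with $\Theta'\vdash\theta[\sigma]$, taken up to provable equality in $\Theta'$. This defines a category $\mathcal B$.

\begin{definition}
A \emph{cover} of $\Theta$ is a finite, possibly empty, family $\Theta_i=\Theta,\bar x_i,\phi_i$ such that $\Theta\vdash\bigvee_i\exists\bar x_i.\,\phi_i$. In the quantifier-free case the lists $\bar x_i$ must be empty. A statement holds \emph{locally} if it holds in every member of some cover.
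\end{definition}

The pullback $\Theta_{ij}=\Theta_i\times_\Theta\Theta_j$ is obtained by adding disjoint copies of the two lists and the two propositions. Covers are stable under pullback and composition.

\subsection{The core calculus $\TT$}
A context $X=\Theta\mid\Gamma$ consists of a shape context and a telescope of types. Over each $\Theta$ we have intensional Martin-L\"of type theory with $\Pi$ and $\Sigma$ (both with $\eta$), natural numbers, identity types with the based eliminator $\con J$, and a Tarski universe $(\Uni,\El)$. Judgments can be reindexed along morphisms of $\mathcal B$. Reindexing is functorial and commutes with all operations. We extend the notations $X,\bar x,\phi$ and $X_i$ and $X_{ij}$ to contexts by reindexing $\Gamma$. There are two further ingredients.

The first is \emph{locality}. For every cover, a family of types $A_i$ in $X_i$ that agree in each $X_{ij}$ is the restriction of a unique type $[\bar x_i\mid\phi_i\hk A_i]_i$ in $X$. The same holds for terms of a given type. In particular, an equation that holds locally holds, and all equations hold when $\Theta\vdash\bot$. In the quantifier-free case this is the usual case split with its $\eta$ law.

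The second is the extension type of \cite{RS}. Write $F$ for $\ext{\bar x\mid\psi}{A}{\phi}{a}$.
\begin{mathpar}
\inferrule{X,\bar x,\phi\vdash\psi\\ X,\bar x,\psi\vdash A\ \mathit{type}\\ X,\bar x,\phi\vdash a:A}{X\vdash F\ \mathit{type}}
\and
\inferrule{X,\bar x,\psi\vdash b:A\\ X,\bar x,\phi\vdash b=a:A}{X\vdash\lambda(\bar x\mid\psi).\,b:F}
\and
\inferrule{X\vdash f:F\\ X\vdash\psi[\bar t]}{X\vdash f(\bar t):A[\bar t]}
\and
\inferrule{X\vdash f:F\\ X\vdash\phi[\bar t]}{X\vdash f(\bar t)=a[\bar t]:A[\bar t]}
\end{mathpar}
We impose the $\beta$ and $\eta$ laws. The propositions $\psi$ and $\phi$ matter only up to equivalence in $X,\bar x$. Different lists of sorts for $\bar x$ count as different type formers. When $\phi=\bot$ we write $\langle(\bar x\mid\psi)\to A\rangle$. The universe has codes for $\Pi,\Sigma,\Nat,\Id$ and extension types, and $\El$ decodes them strictly.

Formally, a model is a functor from $\mathcal B^{\mathrm{op}}$ to categories with families \cite{Dyb} carrying this structure. These are the models of a finitary essentially algebraic theory, and $\TT$ is the initial one. Types and terms are thus taken up to definitional equality. They are given to algorithms as fully annotated expressions. For effective $\Th$, the derivable judgments are recursively enumerable.

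\begin{example}\label{ex:semilattice}
For a bounded meet semilattice $\mathbb P$, take one nullary relation symbol for each element, with axioms saying that the top element and meets of $\mathbb P$ are $\top$ and $\wedge$. The connectives of $\TTP$ are
\[ \{p\}A=\langle(\cdot\mid p)\to A\rangle,\qquad \{A\mid p\hk a\}=\ext{\cdot\mid\top}{A}{p}{a}. \]
All their rules hold. In addition, $\TT$ has case splits, and it identifies types whose propositions are equivalent in the current context.
\end{example}

\section{The metatheory of $\TT$}\label{sec:meta}

Throughout this section $\Th$ is arbitrary. We prove that normal forms exist, and that the outermost constructor of a type or term is determined as far as the boundary law permits. The comparison of whole normal forms is left to Section~\ref{sec:decide}.

\subsection{Normal and neutral forms}

\begin{definition}
A \emph{spine} $n$ in $X$ is a term variable followed by a well-typed list of eliminations: applications to terms, projections, applications to tuples of shape terms, and the eliminators $\con{rec}$ and $\con J$. Each elimination records its arguments and type annotations, up to definitional equality (provable equality for shape terms). A spine denotes a term $|n|$ and has a \emph{frontier} $\partial n$. A variable has frontier $\bot$. If $n$ is applied at an extension type with boundary proposition $\phi$, then $\partial(n(\bar t))=\partial n\vee\phi[\bar t]$. The other eliminations leave the frontier unchanged.
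\end{definition}

\begin{definition}
A \emph{head} is either a spine or a \emph{canonical head}. The latter is a type former, $\con{zero}$, $\con{suc}$, $\con{refl}$ or a code, together with its arguments up to definitional equality. Canonical heads have frontier $\bot$. A head \emph{of a term} is a head that denotes it. A head \emph{of a type} $A$ is a canonical head that denotes $A$, or a spine $n:\Uni$ with $A=\El|n|$.
\end{definition}

Spines and heads are compared componentwise, so distinct heads may denote the same term. Normal types $T$, normal terms $u$ and neutral forms $e$ are the following finite expressions, where $\con{code}$ ranges over the codes of the universe:
\begin{align*}
T::={}&\Pi(T,x.T)\mid\Sigma(T,x.T)\mid\Nat\mid\Id(T,u,u)\mid\Uni\mid\ext{\bar x\mid\psi}{T}{\phi}{u}\\
&\mid\El(e)\{\chi\hk T\}\mid[\bar x_i\mid\phi_i\hk T_i]_i\\
u::={}&\lambda x.u\mid(u,u)\mid\lambda(\bar x\mid\psi).u\mid\con{zero}\mid\con{suc}(u)\mid\con{refl}\mid\con{code}(\dots)\\
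&\mid e\{\chi\hk u\}\mid[\bar x_i\mid\phi_i\hk u_i]_i\\
e::={}&x\mid e\,u\mid\con{fst}\,e\mid\con{snd}\,e\mid e(\bar t)\mid\con{rec}(x.T,u,xy.u,e)\mid\con J(yz.T,u,e)
\end{align*}

\begin{definition}\label{def:nf}
The normal forms of types and terms in $X$, and the neutral forms of spines in $X$, are defined inductively.
\begin{enumerate}
\item[(N1)] A type former, introduction form or code, applied to normal forms of its displayed arguments in their respective contexts, is a normal form of the result. A variable is a neutral form of itself. An elimination, applied to a neutral form of $n$ and normal forms of its displayed arguments, is a neutral form of the extended spine.
\item[(N2)] If $e$ is a neutral form of $n:\Uni$, and $T$ is a normal form of $\El|n|$ in $X,\partial n$, then $\El(e)\{\partial n\hk T\}$ is a normal form of $\El|n|$.
\item[(N3)] Let $e$ be a neutral form of $n:A$. Let $c$ be a head of $A$ that is $\Nat$, an identity type, $\Uni$ or a spine, and put $\chi=\partial n\vee\partial c$. If $u$ is a normal form of $|n|$ in $X,\chi$, then $e\{\chi\hk u\}$ is a normal form of $|n|$.
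\item[(N4)] If $u_i$ is a normal form of $a$ in $X_i$ for each member of a cover, then $[\bar x_i\mid\phi_i\hk u_i]_i$ is a normal form of $a$. Likewise for types.
\end{enumerate}
\end{definition}

The forms in (N2) and (N3) are the \emph{stabilized neutrals} of \cite{SA}. When $\chi=\bot$, the expression in braces can be the empty split.

\subsection{Sheaves on renamings}
A \emph{renaming} $Y\to X$ is a morphism of shape contexts together with a type-preserving function from the term variables of $X$ to those of $Y$. Renamings form a category, and the covers $(X_i\to X)_i$ generate a Grothendieck topology on it. Let $\mathcal E$ be the topos of sheaves. From now on $\Omega$ denotes its subobject classifier.

By locality, types and terms form sheaves $\Ty$ and $\Tm$. We tacitly sheafify all other presheaves of syntactic data: variables, shape terms, spines, heads, and data with binders such as pairs $(A,x.B)$. An element of a sheafification comes locally from the presheaf, and two elements of the presheaf are identified exactly when they agree locally. Sheafification preserves finite limits. Hence the operations and equations of $\TT$, including the instantiation of bound variables, are available in the internal language of $\mathcal E$. Propositions determine elements of $\Omega$, compatibly with finite conjunctions and disjunctions.

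By induction, normal and neutral forms are stable under renamings. A weakening does not change the expression. Together with (N4), this shows that the types and terms that have a normal form constitute subsheaves. We denote these by the internal predicate $\nf$. We write $\Ne(A)$ for the sheaf of spines of type $A$ that have a neutral form.

\begin{lemma}\label{lem:internal}
Clauses \textup{(N1)--(N3)} hold internally as closure properties of $\nf$ and $\Ne$. Here a premise in $X,x:A$ is read as quantified over variables $x$ of type $A$, and a premise in $X,\bar x,\psi$ is read as quantified over tuples $\bar t$ satisfying $\psi$.
\end{lemma}

\begin{proof}
Suppose the premises are forced at stage $X$. By (N4) we may pass to a cover on which all the data are syntactic. The weakening from the extended context of a premise is a renaming. Restrict the premise along it and instantiate it at the new variables. This gives the premise of the external clause.
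\end{proof}

We use two results about Grothendieck topoi.

\begin{proposition}[Gratzer, Shulman and Sterling \cite{GSS}]\label{prop:universes}
Every Grothendieck topos has universes $\mathcal V_0:\mathcal V_1$, with $\mathcal V_0$ containing any prescribed set of families, that contain all propositions and are closed under $\Pi$ and $\Sigma$. The inclusion $\mathcal V_0\to\mathcal V_1$ commutes strictly with these connectives. Both universes satisfy \emph{realignment}: given $\phi:\Omega$ and $B:\mathcal V_k$, and given under $\phi$ an element $A:\mathcal V_k$ and an isomorphism $A\cong B$, one can choose $B':\mathcal V_k$ and $B'\cong B$ that restrict under $\phi$ to $A$ and the given isomorphism.
\end{proposition}

\begin{proposition}[Swan \cite{Swan}]\label{prop:swan}
Every Grothendieck topos has dependent W-types with reductions. These are initial families for a polynomial signature in which, on a given subobject of the constructors, the constructor is required to equal one of its arguments.
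\end{proposition}

Proposition~\ref{prop:swan} provides the following families, with their induction principles. The family $N(t)$, indexed by $t:\Tm(\Nat)$, is generated by
\[ \con{zero}\bu:N(\con{zero}),\qquad \con{suc}\bu:N(t)\to N(\con{suc}\,t),\qquad \up(n,p):N(|n|). \]
Here $n:\Ne(\Nat)$, the argument $p:\partial n\to N(|n|)$ is a partial element, and $\up(n,p)=p$ when $\partial n$ holds. Next let $a,b:\Tm(A)$, and let $\epsilon:\Omega$ imply $a=b$. The family $R_\epsilon(r)$, indexed by $r:\Tm(\Id(A,a,b))$, is generated by an element $\con{refl}\bu:R_\epsilon(\con{refl})$ when $\epsilon$ holds, and by a constructor $\up$ as above.

\subsection{Observing heads}
The next lemma lets the model record heads without an inductive type of normal forms. Let $C$ be the sheaf of heads. For $\phi:\Omega$ put
\[ O_\phi=\{K:C\to\Omega\mid\forall c.\ \phi\vee\partial c\Rightarrow K(c)\}. \]
This is a singleton when $\phi$ holds.

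\begin{lemma}\label{lem:obs}
There are elements $\obs_\phi(c,h):O_\phi$, for $c:C$ and $h:\partial c\to O_\phi$, such that:
\begin{enumerate}
\item if $\partial c$ holds then $\obs_\phi(c,h)=h$;
\item if $\obs_\phi(c,h)=\obs_\phi(c',h')$ then $\phi\vee\partial c\vee\partial c'\vee c=c'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define
\[ \obs_\phi(c,h)(d)=(\partial c\Rightarrow h(d))\wedge(\phi\vee\partial c\vee\partial d\vee c=d). \]
Both conjuncts follow from $\phi\vee\partial d$, so this lies in $O_\phi$. Item (1) is immediate. For (2), note that $\obs_\phi(c',h')(c')$ is true, because $\partial c'$ implies $h'(c')$. Hence $\obs_\phi(c,h)(c')$ is true, and its second conjunct is the claim.
\end{proof}

We omit the subscript when $\phi=\bot$, and omit $h$ when $c$ is canonical. We now fix universes as in Proposition~\ref{prop:universes}, such that $\mathcal V_0$ contains the sheaves of syntactic data and the families $N$, $R$ and $O$.

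\subsection{A glued normalization algebra}
We work internally to $\mathcal E$.

\begin{definition}
For $A:\Ty$ and $k\in\{0,1\}$, a \emph{computability structure} $A\bu:\Ty\bu_k(A)$ consists of:
\begin{enumerate}
\item an observation $\hd(A\bu):O$;
\item a family $A\bu(a):\mathcal V_k$, indexed by $a:\Tm(A)$;
\item elements $\rfl_{A\bu}(n,p):A\bu(|n|)$, for $n:\Ne(A)$ and $p:\partial n\to A\bu(|n|)$, such that $\rfl_{A\bu}(n,p)=p$ when $\partial n$ holds.
\end{enumerate}
We require $\nf(A)$, and that $\nf(a)$ holds whenever $A\bu(a)$ is inhabited. We call the latter property \emph{reification}.
\end{definition}

A variable $x$ has frontier $\bot$, so it has a \emph{reflection} $\hat x=\rfl(x,[\,])$. We now lift each type former to computability structures. In each case $\hd$ is $\obs(c)$, where $c$ is the canonical head being formed. The condition $\nf(A)$ follows from Lemma~\ref{lem:internal}, by instantiating the arguments of the former at reflected variables and reifying those that are terms.

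\subsubsection{Products and sums}
Given $A\bu$ and structures $B\bu(a,a\bu)$ on $B[a]$, define
\begin{align*}
\Pi\bu(f)&=\textstyle\prod_{a}\prod_{a\bu:A\bu(a)}B\bu(a,a\bu)(f\,a),\\
\rfl(n,p)(a,a\bu)&=\rfl_{B\bu(a,a\bu)}\bigl(n\,a,\ p(a,a\bu)\bigr),\\[1ex]
\Sigma\bu(s)&=\textstyle\sum_{a\bu:A\bu(\con{fst}\,s)}B\bu(\con{fst}\,s,a\bu)(\con{snd}\,s),\\
\rfl(n,p)&=\bigl(a\bu,\ \rfl_{B\bu(\con{fst}|n|,a\bu)}(\con{snd}\,n,p_2)\bigr),\quad\text{where }a\bu=\rfl_{A\bu}(\con{fst}\,n,p_1).
\end{align*}
The spine $n\,a$ lies in $\Ne$ by reification of $a\bu$. In the last line $a\bu=p_1$ under $\partial n$, so $p_2$ has the required type. To reify a function, apply it to $(x,\hat x)$, reify the result, and use Lemma~\ref{lem:internal} and $\eta$. To reify a pair, reify its components and use $\eta$.

\subsubsection{Extension types}
Suppose we are given structures $A\bu(\bar t)$ on $A[\bar t]$ when $\psi[\bar t]$ holds, and elements $a\bu(\bar t):A\bu(\bar t)(a[\bar t])$ when $\phi[\bar t]$ holds. Define
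\begin{align*}
F\bu(f)&=\Bigl\{f\bu:\textstyle\prod_{\bar t\,:\,\psi[\bar t]}A\bu(\bar t)(f(\bar t))\Bigm|\forall\bar t.\ \phi[\bar t]\Rightarrow f\bu(\bar t)=a\bu(\bar t)\Bigr\},\\
\rfl(n,p)(\bar t)&=\rfl_{A\bu(\bar t)}\bigl(n(\bar t),\ [\partial n\hk p(\bar t),\ \phi[\bar t]\hk a\bu(\bar t)]\bigr).
\end{align*}
The two branches agree on their overlap because $p$ lies in $F\bu(|n|)$. Together they are defined on the frontier of $n(\bar t)$. The result equals $a\bu(\bar t)$ under $\phi[\bar t]$ and $p(\bar t)$ under $\partial n$, as required. Reification is pointwise, followed by Lemma~\ref{lem:internal} and $\eta$.

For products, sums and extension types, introduction and elimination are interpreted by those of the internal language. The $\beta$, $\eta$ and boundary laws therefore hold.

\subsubsection{Natural numbers and identity types}
Put $\Nat\bu(t)=N(t)$. Given $a\bu:A\bu(a)$ and $b\bu:A\bu(b)$, put $\Id\bu(r)=R_\epsilon(r)$, where $\epsilon$ is the truth value of $(a,a\bu)=(b,b\bu)$. In both cases $\rfl=\up$. Reification is proved by induction, using (N1) for the constructors and (N3) for $\up$.

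Given a motive $D\bu(t,t\bu)$ and computable methods $z\bu,s\bu$, define the eliminator for $\Nat$ by induction:
\begin{align*}
\con{rec}\bu(\con{zero}\bu)&=z\bu,\\
\con{rec}\bu(\con{suc}\bu\,t\bu)&=s\bu\bigl(t,t\bu,\con{rec}(D,z,s,t),\con{rec}\bu(t\bu)\bigr),\\
\con{rec}\bu(\up(n,p))&=\rfl_{D\bu(|n|,\up(n,p))}\bigl(\con{rec}(D,z,s,n),\ \con{rec}\bu(p)\bigr).
\end{align*}
The spine in the last line lies in $\Ne$, as one sees by instantiating the motive and methods at reflected variables. Its frontier is $\partial n$, so this clause respects the equation $\up(n,p)=p$.

The eliminator $\con J\bu$ is defined by induction on $R_\epsilon$. At $\con{refl}\bu$ the proposition $\epsilon$ holds, so the motive is instantiated at $(a,a\bu,\con{refl},\con{refl}\bu)$ and we return the given method. At $\up(n,p)$ we return $\rfl(\con J(\dots,n),\con J\bu(p))$, justified as for $\con{rec}$. Both eliminators satisfy their computation rules by definition.

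The constructions so far work at both levels $k$. By Proposition~\ref{prop:universes} they commute strictly with the inclusion $\Ty\bu_0(A)\to\Ty\bu_1(A)$.

\subsubsection{Neutral types}
Given $m:\Ne(\Uni)$ and a partial structure $B\bu:\partial m\to\Ty\bu_0(\El|m|)$, we construct a structure $\con{Neu}(m,B\bu):\Ty\bu_0(\El|m|)$ that equals $B\bu$ under $\partial m$. Its observation is $\obs(m,\hd(B\bu))$, and $\nf(\El|m|)$ holds by (N2). For its family, start from
\[ \{(o,b):O_{\partial m}\times(\partial m\to B\bu(a))\mid\nf(a)\}. \]
Under $\partial m$ the second projection is an isomorphism onto $B\bu(a)$, because $O_{\partial m}$ is a singleton and $B\bu$ has reification. We realign so that this projection becomes the identity under $\partial m$, and continue to write elements as pairs. Reification holds by definition. Define
\[ \rfl(n,p)=\bigl(\obs_{\partial m}(n,p_1),\ \rfl_{B\bu}(n,p)\bigr), \]
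where the second component is defined under $\partial m$. The condition $\nf(|n|)$ follows from (N3): it holds under $\partial n$ because of $p$, and under $\partial m$ by reification of the second component. Under $\partial n$ both components are those of $p$. Under $\partial m$ the observation, the family and the operation $\rfl$ are those of $B\bu$.

\subsubsection{The universe}
At level $1$, define
\begin{align*}
\Uni\bu(a)&=\{(o,A\bu):O\times\Ty\bu_0(\El\,a)\mid\nf(a)\},\\
\rfl(n,p)&=\bigl(\obs(n,p_1),\ \con{Neu}(n,p_2)\bigr).
\end{align*}
Here $\nf(|n|)$ holds by (N3), and $\rfl(n,p)=p$ under $\partial n$ by the two preceding constructions. We interpret $\El$ by the second projection, followed by the inclusion into level $1$.

A code with canonical head $c$ is interpreted by a pair. Its first component is $\obs(c)$. Its second component is the level-$0$ structure of the corresponding type former, applied to the decoded arguments. The code has a normal form by (N1), after reifying its arguments at reflected variables. The decoding equations hold because the type formers commute with the inclusion of levels.

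\subsection{Evaluation and hydration}
For a context $X$, let $|X|\in\mathcal E$ be the sheafification of the presheaf of all substitutions into $X$. As sheafification preserves finite limits,
\[ |X,x:A|\cong\textstyle\sum_{\gamma:|X|}\Tm(A[\gamma]),\qquad |X,\bar x,\phi|\cong\{(\gamma,\bar t)\mid\phi[\gamma,\bar t]\}. \]

We form a model of $\TT$ as follows. A context is a syntactic context $X$ with a family $X\bu:|X|\to\mathcal V_1$. A substitution is a syntactic one with a map of families over it. A type is a syntactic type $A$, and a term is a syntactic term $a:A$, with respective sections
\[ A\bu:\prod_{\gamma:|X|}\prod_{\gamma\bu:X\bu(\gamma)}\Ty\bu_1(A[\gamma]),\qquad a\bu:\prod_{\gamma:|X|}\prod_{\gamma\bu:X\bu(\gamma)}A\bu(\gamma,\gamma\bu)(a[\gamma]). \]
The empty telescope carries the singleton family, context extension is given by $\Sigma$, and reindexing along $\mathcal B$ is precomposition. The type and term formers are those of the previous subsection, applied pointwise, so they commute strictly with substitution and reindexing.

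It remains to check locality. For a cover, the maps $|X_i|\to|X|$ are jointly epimorphic, and the $|X_{ij}|$ are their fibre products. Jointly epimorphic families in a topos are effective and stable under pullback. Hence matching families of sections glue uniquely.

Forgetting the families and sections is a morphism of models to $\TT$. By initiality it has a section. This assigns $X\bu$, $A\bu$ and $a\bu$ to all contexts, types and terms, compatibly with every operation.

We define an element $h_X$ of $X\bu(\mathrm{id})$ at stage $X$, the \emph{hydration} of $X$, by recursion on the telescope. It is trivial for the empty telescope. For $X,x:A$ it is the restriction of $h_X$ along the weakening, paired with the reflection $\hat x$ in the structure $A\bu(h_X)$. We write $\ev A$ and $\ev a$ for the values of $A\bu$ and $a\bu$ at $(\mathrm{id},h_X)$.

\begin{theorem}[Normalization]\label{thm:norm}
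Every type and every term of $\TT$ has a normal form.
\end{theorem}

\begin{proof}
The structure $\ev A$ witnesses $\nf(A)$ at stage $X$. Reification of $\ev a$ gives $\nf(a)$.
\end{proof}

In particular every spine lies in $\Ne$. In the next lemma we regard a total element as a partial one by restriction.

\begin{lemma}\label{lem:spine}
For every spine $n:A$ in $X$ we have $\ev{|n|}=\rfl_{\ev A}(n,\ev{|n|})$.
\end{lemma}

\begin{proof}
By induction on $n$. For a variable this is the definition of $h_X$, since evaluation commutes with weakening. For an application to a term $a$, the induction hypothesis and the definition of $\rfl$ at $\Pi$ give
\[ \ev{|n|\,a}=\rfl(n,\ev{|n|})(a,\ev a)=\rfl\bigl(n\,a,\ \ev{|n|}(a,\ev a)\bigr)=\rfl\bigl(n\,a,\ \ev{|n|\,a}\bigr). \]
For the projections, take components in the induction hypothesis. For $n(\bar t)$, we obtain the reflection of $n(\bar t)$ with the partial element $[\partial n\hk\ev{|n|}(\bar t),\ \phi[\bar t]\hk a\bu(\bar t)]$. This is the restriction of $\ev{|n|}(\bar t)$, because $\ev{|n|}$ satisfies the boundary condition. For $\con{rec}$ and $\con J$, the induction hypothesis says that $\ev{|n|}=\up(n,\ev{|n|})$, and the claim is the clause of the eliminator at $\up$.
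\end{proof}

\begin{theorem}[Separation]\label{thm:sep}
Let $c,c'$ be heads in $X$.
\begin{enumerate}
\item If they are heads of the same type, then locally $\partial c$ holds, or $\partial c'$ holds, or $c=c'$.
\item The same is true if they are heads of the same term of $\Nat$, of an identity type, or of $\Uni$.
\item If they are spines denoting the same term of $\El|m|$, for a spine $m$, then locally one of $\partial m,\partial c,\partial c'$ holds, or $c=c'$.
\end{enumerate}
\end{theorem}

\begin{proof}
In each case we find an observation that depends only on the type or term, and that has the form $\obs_\phi(c,h)$ for each of its heads $c$. The conclusion is then Lemma~\ref{lem:obs}(2), read at stage $X$.

For (1), use $\hd\ev A$. It has the required form by construction if $c$ is canonical. If $c$ is a spine, Lemma~\ref{lem:spine} at $\Uni$ shows that $\ev{\El|c|}$ has the form $\con{Neu}(c,B\bu)$, whose observation is $\obs(c,\hd(B\bu))$.

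For (2) at $\Uni$, use the first component of $\ev a$. For $\Nat$ and identity types, define a map $o$ from $N(t)$ or $R_\epsilon(r)$ to $O$ by recursion. It sends each of $\con{zero}\bu,\con{suc}\bu,\con{refl}\bu$ to the observation of the corresponding canonical head, and sends $\up(n,p)$ to $\obs(n,o(p))$. This respects the equation for $\up$ by Lemma~\ref{lem:obs}(1). Now use $o\ev a$. In all three cases canonical heads give the required form by construction, and spines give it by Lemma~\ref{lem:spine}.

For (3), the structure $\ev{\El|m|}$ has the form $\con{Neu}(m,B\bu)$. By Lemma~\ref{lem:spine}, the first component of $\ev{|c|}$ has the form $\obs_{\partial m}(c,h)$.
\end{proof}

\begin{corollary}[Injectivity]\label{cor:inj}
If two types built with the same type former are equal, then so are their arguments. If two types built with different type formers are equal in $\Theta\mid\Gamma$, then $\Theta\vdash\bot$.
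\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:sep}(1). Equality of types, equality of terms and equivalence of propositions can all be checked locally.
\end{proof}

\section{Deciding definitional equality}\label{sec:decide}

Normal forms are not unique as expressions, and the condition under which two of them agree need not be a proposition of $\Th$. We enlarge the logic so that it can express this condition.

\subsection{Guarded formulas}

\begin{definition}
\emph{Guarded formulas} are given by the following grammar, where $\phi$ ranges over propositions:
\[ G::=\phi\mid G\wedge G\mid\phi\to G\mid\forall\bar x.\,G\mid\phi\vee G. \]
The \emph{forcing} relation is defined by recursion:
\begin{align*}
\Theta&\Vdash\phi&&\text{if }\Theta\vdash\phi,\\
\Theta&\Vdash G\wedge G'&&\text{if }\Theta\Vdash G\text{ and }\Theta\Vdash G',\\
\Theta&\Vdash\phi\to G&&\text{if }\Theta,\phi\Vdash G,\\
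\Theta&\Vdash\forall\bar x.\,G&&\text{if }\Theta,\bar x\Vdash G,\\
\Theta&\Vdash\phi\vee G&&\text{if }\Theta\vdash\phi\vee\chi\text{ and }\Theta,\chi\Vdash G\text{ for some proposition }\chi.
\end{align*}
We call $\chi$ a \emph{witness}. For a conjunction or disjunction of two propositions, the two possible readings agree.
\end{definition}

\begin{lemma}\label{lem:forcing}
Forcing is stable under morphisms of $\mathcal B$, and a formula that is forced locally is forced.
\end{lemma}

\begin{proof}
Both claims are proved by induction on $G$. For stability, substitute into the witnesses. For locality, the cases of $\to$ and $\forall$ follow by pulling back the cover, and those of propositions and conjunctions are clear. Suppose that $\Theta_i\Vdash\phi\vee G$ with witness $\chi_i$. Put $\chi=\bigvee_i\exists\bar x_i.\,\phi_i\wedge\chi_i$. Then $\Theta\vdash\phi\vee\chi$. The contexts $\Theta_i,\chi_i$ cover $\Theta,\chi$, so $\Theta,\chi\Vdash G$ by induction.
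\end{proof}

In particular, an inconsistent context forces every formula. Moreover, $\Theta\Vdash\phi\vee G$ as soon as $\Theta$ has a cover each of whose members entails $\phi$ or forces $G$.

\subsection{Comparing normal forms}
We define guarded formulas $E(u,v)$ and $H(u,v)$ by simultaneous recursion on the total size of the two expressions. Here $u$ and $v$ are two normal terms or two normal types, and $H$ is also defined on pairs of neutral forms.

If $u$ is a split $[\bar x_i\mid\phi_i\hk u_i]_i$, put
\[ E(u,v)=\textstyle\bigwedge_i\forall\bar x_i.\,(\phi_i\to E(u_i,v)). \]
If $v$ is a split and $u$ is not, proceed symmetrically. Otherwise put
\begin{equation}\label{eq:E}
E(u,v)=(\chi_u\to E(u^\circ,v))\wedge(\chi_v\to E(u,v^\circ))\wedge\bigl((\chi_u\vee\chi_v)\vee H(u,v)\bigr).
\end{equation}
Here $\chi_u\hk u^\circ$ is the part of $u$ in braces when $u$ is a stabilized neutral. When it is not, $\chi_u=\bot$ and the first conjunct is omitted. The same conventions apply to $v$.

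The formula $H$ compares outermost constructors. It is $\bot$ if they differ, where different variables and different lists of sorts count as different constructors. For two stabilized neutrals with neutral parts $e,e'$ it is $H(e,e')$. For the constructors that involve shapes,
\begin{align*}
H(e(\bar t),e'(\bar t'))&=H(e,e')\wedge\bar t=\bar t',\\
H(\lambda(\bar x\mid\psi).u,\ \lambda(\bar x\mid\psi').u')&=\forall\bar x.\,(\psi\to E(u,u')).
\end{align*}
For two extension types, or two codes for them, with components $(\psi,\phi,T,u)$ and $(\psi',\phi',T',u')$, it is
\[ \forall\bar x.\ (\psi\leftrightarrow\psi')\wedge(\phi\leftrightarrow\phi')\wedge(\psi\to E(T,T'))\wedge(\phi\to E(u,u')). \]
For every other constructor it is the conjunction, over corresponding components, of $H$ for neutral components and $E$ for normal ones. Binders of term variables contribute nothing.

\begin{theorem}[Comparison]\label{thm:compare}
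Let $X=\Theta\mid\Gamma$.
\begin{enumerate}
\item If $u,v$ are normal forms in $X$ of two types $a,b$, or of two terms $a,b$ of the same type, then $a=b$ if and only if $\Theta\Vdash E(u,v)$.
\item If $e,e'$ are neutral forms of spines $n,n'$ in $X$, of any types, then $n=n'$ locally if and only if $\Theta\Vdash H(e,e')$.
\end{enumerate}
\end{theorem}

\begin{proof}
We argue by induction on the total size of the two expressions, for all $X$ at once. Passing to a member of a cover changes neither the expressions nor the formulas. Both sides of each equivalence are local. Note that corresponding components of two constructors lie in the same context and have the same type once the annotations and the earlier components are known to be equal. We may therefore apply the induction hypothesis to components in order of dependency.

\emph{Spines.} Suppose $n=n'$ locally. By locality of forcing we may assume $n=n'$. The outermost constructors of $e$ and $e'$ then agree, their components are forms of equal data, and induction gives $H(e,e')$.

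Conversely, suppose $H(e,e')$ is forced. If the outermost constructors differ, then $\Theta\vdash\bot$ and the empty cover suffices. If both are the same variable there is nothing to prove. Otherwise the two spines being eliminated agree locally, by induction, so they have equal types. By Corollary~\ref{cor:inj} the annotations of the two eliminations agree. The remaining components agree by induction, and shape arguments agree because $\bar t=\bar t'$ is forced.

\emph{Splits.} Suppose $u$ is a split. By locality, $a=b$ in $X$ if and only if $a=b$ in each $X_i$. By induction the latter means $\Theta_i\Vdash E(u_i,v)$ for each $i$, which is the claim. The case of $v$ is symmetric. From now on $E(u,v)$ is given by \eqref{eq:E}.

\emph{From forcing to equality.} Let $\omega$ witness the third conjunct of \eqref{eq:E}. Then $\chi_u,\chi_v,\omega$ cover $\Theta$, and it suffices to prove $a=b$ under each. Under $\chi_u$, either the context is inconsistent or $u^\circ$ is a normal form of $a$, and in the latter case the first conjunct and induction give $a=b$. The case of $\chi_v$ is symmetric.

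Under $\omega$ the formula $H(u,v)$ is forced. If the outermost constructors differ, the context is inconsistent. If $u$ and $v$ are stabilized neutrals, their spines agree locally by (2), so $a=b$. Otherwise they have the same constructor. For introduction forms the type annotations agree by Corollary~\ref{cor:inj}, since $a$ and $b$ have the same type. For extension types and their codes, $H$ asserts that the propositions are equivalent. The remaining components agree by induction, so $a=b$ by congruence.

\emph{From equality to forcing.} Suppose $a=b$. The first two conjuncts of \eqref{eq:E} are forced by induction. For the third, it suffices to show that locally $\chi_u\vee\chi_v$ holds or $H(u,v)$ is forced.

If $a$ and $b$ are types, then $u$ and $v$ exhibit heads of this one type, with frontiers $\chi_u$ and $\chi_v$. By Theorem~\ref{thm:sep}(1), locally one of these frontiers holds or the heads coincide. Where they coincide, induction gives $H(u,v)$.

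If $a$ and $b$ are terms of type $A$, then the last clauses of Definition~\ref{def:nf} used for $u$ and $v$ exhibit heads $c_u,c_v$ of $A$, with $\partial c_u\vdash\chi_u$ and $\partial c_v\vdash\chi_v$. By Theorem~\ref{thm:sep}(1) we may assume $c_u=c_v$. If this head is a product, sum or extension type, then $u$ and $v$ are both introduction forms. Applying the eliminations to $a=b$ shows that their components are equal, and induction gives $H(u,v)$. In the remaining cases $u$ and $v$ exhibit heads of the term $a$, and Theorem~\ref{thm:sep}(2) or (3) applies. The frontiers that it mentions all entail $\chi_u\vee\chi_v$. Where the heads coincide, induction again gives $H(u,v)$.
\end{proof}

\begin{example}\label{ex:formula}
The two sides of \eqref{eq:example} have normal forms
\[ \bigl(f()\,\lambda(\cdot\mid q).\,y()\{r\hk 0\}\bigr)\{q\hk 0\}\qquad\text{and}\qquad\bigl(f()\,\lambda(\cdot\mid q).\,0\bigr)\{q\hk 0\}, \]
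where $0$ abbreviates $\con{zero}$. After discarding trivial conjuncts, their comparison formula is $q\vee(q\to r)$. With no axioms, a witness $\chi$ must satisfy $\top\vdash q\vee\chi$ and hence be equivalent to $\top$, so the formula is not forced. With the axioms of Section~\ref{sec:example}, the proposition $s$ is a witness.
\end{example}

\subsection{Chains of models}

\begin{definition}
A \emph{chain sequent of length $k$} is a guarded formula $G_0$ of the form
\[ G_j=\forall\bar x_j.\,\bigl(\phi_j\to(\psi_j\vee G_{j+1})\bigr)\quad(0\le j\le k),\qquad G_{k+1}=\bot, \]
where $\phi_j,\psi_j$ are propositions in the variables $\Xi_j=\bar x_0,\dots,\bar x_j$. A \emph{countermodel} is a chain of homomorphisms $M_0\to\dots\to M_k$ between models of $\Th$, with values for $\bar x_j$ in $M_j$, such that $\phi_j$ holds and $\psi_j$ fails in $M_j$ for each $j$. The values of earlier variables are carried along the homomorphisms. The sequent is \emph{valid} if it has no countermodel.
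\end{definition}

Validity of chain sequents of length $0$ is entailment. We say that a closed formula is \emph{forced} if it is forced by $(\cdot\mid\top)$.

\begin{lemma}\label{lem:branches}
From $\Theta$ and $G$ one can compute finitely many chain sequents that are all forced if and only if $\Theta\Vdash G$.
\end{lemma}

\begin{proof}
Replace $G$ by $\forall\Xi.\,(\theta\to G)$. Each of the prefixes $\forall\bar x$, $\phi\to{}$ and $\psi\vee{}$ distributes over conjunction; for the last, take the conjunction of the two witnesses. So $G$ is equivalent to a conjunction of formulas, each consisting of a string of prefixes followed by a proposition $\omega$. Replace $\omega$ by $\omega\vee\bot$. Each prefix is equivalent to an instance of $\forall\bar x.\,(\phi\to(\psi\vee{-}))$, since an empty list, $\phi=\top$ and $\psi=\bot$ have no effect on forcing.
\end{proof}

\begin{lemma}\label{lem:chains}
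A chain sequent is forced if and only if it is valid.
\end{lemma}

\begin{proof}
Let $I_j$ be the set of propositions $\omega$ in $\Xi_j$ with $(\Xi_j\mid\omega)\Vdash\psi_j\vee G_{j+1}$. It contains $\psi_j$. By Lemma~\ref{lem:forcing} it is closed downwards and under finite disjunctions. By definition, $G_0$ is forced if and only if $\phi_0\in I_0$, and for $j<k$,
\begin{equation}\label{eq:ideal}
(\Xi_j\mid\chi)\Vdash G_{j+1}\quad\text{if and only if}\quad\chi\wedge\phi_{j+1}\in I_{j+1}.
\end{equation}

Given a countermodel, we show by downward induction that no member of $I_j$ holds in $M_j$. Suppose $\omega\in I_j$ holds there, and let $\chi$ be a witness. As $\psi_j$ fails, $\omega\wedge\chi$ holds in $M_j$, and $(\Xi_j\mid\omega\wedge\chi)\Vdash G_{j+1}$. For $j=k$ this is absurd. For $j<k$, the proposition $\omega\wedge\chi\wedge\phi_{j+1}$ lies in $I_{j+1}$ by \eqref{eq:ideal} and holds in $M_{j+1}$, contrary to the induction hypothesis. Since $\phi_0$ holds in $M_0$, we conclude that $\phi_0\notin I_0$.

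Conversely, suppose $\phi_0\notin I_0$. We build a chain in which $M_j$ satisfies $\phi_j$ and no member of $I_j$. This is a countermodel because $\psi_j\in I_j$. In the quantifier-free case we also keep $M_j$ generated by the values of $\Xi_j$. This is possible because passing to a substructure then preserves the axioms and the truth values of propositions.

The model $M_0$ exists by compactness. Given $M_j$, consider the first-order theory consisting of $\Th$, the positive diagram of $M_j$, the proposition $\phi_{j+1}$ with new constants for $\bar x_{j+1}$, and the negations of all members of $I_{j+1}$. A model of this theory provides $M_{j+1}$ and the homomorphism. If there is none, then by compactness a finite part of the diagram, together with $\phi_{j+1}$, entails a member of $I_{j+1}$. Turn this finite part into a proposition $\chi$ in $\Xi_j$ that holds in $M_j$, by quantifying the other elements existentially or, in the quantifier-free case, by writing them as terms. Then $\chi\wedge\phi_{j+1}\in I_{j+1}$. By \eqref{eq:ideal} we get $\chi\in I_j$, a contradiction.
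\end{proof}

\subsection{The criterion for decidability}

\begin{theorem}\label{thm:main}
Let $\Th$ be an effective shape theory.
\begin{enumerate}
\item From two types, or two terms of the same type, in a context of $\TT$, one can compute finitely many chain sequents that are all valid if and only if the two are definitionally equal.
\item From a chain sequent one can compute two terms of the same type that are definitionally equal if and only if the sequent is valid.
\end{enumerate}
Consequently, definitional equality in $\TT$ is decidable if and only if validity of chain sequents over $\Th$ is decidable.
\end{theorem}

\begin{proof}
(1) A derivation according to Definition~\ref{def:nf} is a finite tree whose side conditions are entailments and judgments of $\TT$. The normal forms of a given type or term are therefore recursively enumerable. By Theorem~\ref{thm:norm}, a search finds normal forms $u$ and $v$ of the two inputs. Compute $E(u,v)$, and apply Theorem~\ref{thm:compare} and Lemmas~\ref{lem:branches} and~\ref{lem:chains}.

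(2) Given a chain sequent, put $A_j=\langle(\bar x_j\mid\phi_j)\to\Nat\rangle$ for $j\le k$, and $A_{k+1}=\Nat$. Let $\Gamma$ consist of variables $f_0,\dots,f_k$ with the closed types
\[ f_j:\ext{\Xi_j\mid\top}{(A_{j+1}\to\Nat)}{\psi_j}{\lambda z.\,\con{zero}}. \]
Define terms $l_j,r_j:A_j$ by $l_{k+1}=\con{zero}$, $r_{k+1}=\con{suc}(\con{zero})$ and
\[ l_j=\lambda(\bar x_j\mid\phi_j).\,f_j(\Xi_j)\,l_{j+1},\qquad r_j=\lambda(\bar x_j\mid\phi_j).\,f_j(\Xi_j)\,r_{j+1}. \]
We claim that $l_j=r_j$ in $\Theta\mid\Gamma$ if and only if $\Theta\Vdash G_j$, for every $\Theta$ containing the variables $\bar x_0,\dots,\bar x_{j-1}$. The case $j=0$ and Lemma~\ref{lem:chains} then finish the proof.

We use downward induction on $j$. For $j=k+1$, Theorem~\ref{thm:sep}(2) shows that $l_j=r_j$ exactly when $\Theta\vdash\bot$. For $j\le k$, the equation $l_j=r_j$ is equivalent to
\[ f_j(\Xi_j)\,l_{j+1}=f_j(\Xi_j)\,r_{j+1}\quad\text{over }\Theta'=\Theta,\bar x_j,\phi_j. \]
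Suppose $\Theta'\Vdash\psi_j\vee G_{j+1}$ with witness $\chi$. Under $\psi_j$ both sides equal $\con{zero}$, and under $\chi$ they are equal by induction and congruence. So they are equal by locality. Conversely, suppose they are equal. Both sides are denoted by spines of type $\Nat$ with frontier $\psi_j$. By Theorem~\ref{thm:sep}(2), locally $\psi_j$ holds or $l_{j+1}=r_{j+1}$. Induction and Lemma~\ref{lem:forcing} give $\Theta'\Vdash\psi_j\vee G_{j+1}$.
\end{proof}

\begin{remark}\label{rem:restrict}
The model of Section~\ref{sec:meta} treats each extension type separately. Theorems~\ref{thm:norm}, \ref{thm:sep}, \ref{thm:compare} and~\ref{thm:main}(1) therefore remain true, with the same proofs, if $\psi$ and $\phi$ may mention only the bound variables $\bar x$, as in \cite{RS}.
\end{remark}

\section{Case studies}\label{sec:cases}

\subsection{Theories with subtraction}
The only obstacle to deciding forcing by recursion is the search for a witness. It disappears when there is a best witness. We say that $\Th$ has \emph{computable subtraction} if, given propositions $\theta,\psi$ in a list of variables, one can compute a least proposition $\theta\setminus\psi$ in those variables with $\theta\vdash\psi\vee(\theta\setminus\psi)$.

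\begin{proposition}\label{prop:subtraction}
If $\Th$ is effective and has decidable entailment and computable subtraction, then definitional equality in $\TT$ is decidable.
\end{proposition}

\begin{proof}
We claim that $(\Xi\mid\theta)\Vdash\psi\vee G$ if and only if $(\Xi\mid\theta\setminus\psi)\Vdash G$. If the latter holds, then $\theta\setminus\psi$ is a witness. If $\chi$ is any witness, then $\theta\setminus\psi\vdash\theta\wedge\chi$ by minimality, and Lemma~\ref{lem:forcing} applies. So forcing is decidable by recursion on the formula, and we conclude by Lemma~\ref{lem:chains} and Theorem~\ref{thm:main}.
\end{proof}

\begin{corollary}\label{cor:instances}
Let $\Th$ be effective with decidable entailment. Definitional equality in $\TT$ is decidable in each of the following cases:
\begin{enumerate}
\item $\Th$ is a quantifier-free Horn theory: each axiom has a conjunction of atoms on the left, and an atom or $\bot$ on the right.
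\item Every proposition has a complement, which can be computed.
\item For each list of variables one can compute a finite list of propositions that represents every equivalence class.
\end{enumerate}
In particular, it is decidable for simplicial type theory with the type formers of Section~\ref{sec:calculus}.
\end{corollary}

\begin{proof}
(1) A consistent conjunction of atoms has a least model. It therefore entails a disjunction only if it entails one of the disjuncts. So $\theta\setminus\psi$ is obtained from a disjunctive normal form of $\theta$ by deleting the disjuncts that entail $\psi$.

(2) Take the conjunction of $\theta$ with the complement of $\psi$.

(3) Take the conjunction of all listed $\chi$ with $\theta\vdash\psi\vee\chi$.

For simplicial type theory, $\Th$ is the quantifier-free theory of a total order with least element $0$, greatest element $1$ and $0=1\vdash\bot$. We regard a cube as a list of copies of this sort. There are finitely many atoms in given variables, so disjunctive normal forms provide the list in (3). Entailment is decided by inspecting the finitely many models generated by the variables.
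\end{proof}

Case (1) includes Example~\ref{ex:semilattice} for every computable semilattice with decidable order. Case (2) includes quantifier-free linear integer arithmetic with $<$ and $=$, taking all true sequents as axioms. Case (3) includes every finite distributive lattice of unfolding propositions.

\subsection{Decidable entailment does not suffice}

\begin{theorem}\label{thm:finite}
There is a quantifier-free shape theory $\Th$, with a finite signature and finitely many axioms, whose entailment problem is in coNP and for which definitional equality in $\TT$ is undecidable.
\end{theorem}

\begin{proof}
Fix a finitely presented monoid $W$ with undecidable word problem \cite{Post}, with relations $u_i=v_i$. The signature has one sort, a unary function symbol for each generator, a nullary relation $q$ and a unary relation $P$. A word $w$ gives a term $w(x)$. The axioms are
\[ \top\vdash q\vee P(x),\qquad q\wedge P(x)\vdash u_i(x)=v_i(x). \]

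Let $\theta$ be a conjunction of atoms. Among the models of $\theta$ in which $q$ is false, if there are any, there is a least one. It is the term algebra modulo the equations in $\theta$, with $P$ true everywhere. There is also a least model of $\theta$ in which $q$ is true. It is the term algebra modulo the equations in $\theta$ and the equations $u_i(t)=v_i(t)$ for each atom $P(t)$ of $\theta$, with $P$ true exactly on the classes of those $t$. In both models, truth of a proposition is decidable in polynomial time by congruence closure \cite{NO}. To refute $\phi\vdash\psi$, guess a disjunct $\theta$ of the disjunctive normal form of $\phi$, and check that $\psi$ fails in one of these models. So entailment is in coNP.

For words $u,v$, consider the chain sequent of length $1$ that expresses
\[ \forall x.\ q\vee\bigl(q\to u(x)=v(x)\bigr). \]
Suppose $M_0\to M_1$ is a homomorphism with $q$ false in $M_0$ and true in $M_1$. Then $P$ holds throughout $M_0$, and hence throughout its image in $M_1$. This image is closed under the operations, and the relations of $W$ hold at each of its elements. So if $u=v$ in $W$, then $u(x)=v(x)$ on the image, and the sequent is valid.

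If $u\ne v$ in $W$, let both $M_0$ and $M_1$ be $W$ acting on itself, with $P$ true everywhere and $q$ true only in $M_1$. The identity map and $x=1$ give a countermodel. Validity is therefore undecidable, and Theorem~\ref{thm:main} applies.
\end{proof}

Shape variables are not needed for undecidability, and chains of every length play a role.

\begin{theorem}\label{thm:hierarchy}
For every $K\ge1$ there is an effective shape theory with no sorts for which validity is decidable for chain sequents of length less than $K$, and undecidable for those of length $K$. In particular, its propositions form a distributive lattice with decidable order over which definitional equality is undecidable.
\end{theorem}

\begin{proof}
Let $g:\Nat\to\Nat$ be computable with undecidable range. Take atoms $q_1,\dots,q_K$, atoms $s_{j,m}$ for $0\le j<K$ and $m\in\Nat$, and atoms $r_n$ for $n\in\Nat$. Write $q_0=\top$, $q_{K+1}=\bot$, $s_{-1,m}=\top$ and $s_{K,m}=r_{g(m)}$. The axioms are
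\[ q_{j+1}\vdash q_j,\qquad q_j\wedge s_{j-1,m}\vdash q_{j+1}\vee s_{j,m}\qquad(0\le j\le K,\ m\in\Nat). \]
Models are sets of true atoms, and homomorphisms are inclusions. The \emph{stage} of a model is the greatest $j$ with $q_j$ true. At stage $j$, the second family of axioms says exactly that $s_{j-1,m}$ implies $s_{j,m}$ for all $m$.

Consider the chain sequent with $\phi_j=q_j$ for $j\le K$, with $\psi_j=q_{j+1}$ for $j<K$, and with $\psi_K=r_n$. In a countermodel $M_j$ has stage $j$, so by induction it contains $s_{j,m}$ for all $m$. Thus $M_K$ contains $r_{g(m)}$ for all $m$. The least chain with these stages contains no other atom $r_n$. The sequent is therefore valid if and only if $n$ is in the range of $g$.

Now take a chain sequent of length $k<K$. There are finitely many ways to choose stages $t_0\le\dots\le t_k$ and, for each $j$, a disjunct of the disjunctive normal form of $\phi_j$ whose $q$-atoms hold at stage $t_j$. Each choice has a least chain. Its model $M_j$ is obtained from $M_{j-1}$ (empty if $j=0$) by adding $q_1,\dots,q_{t_j}$ and the atoms of the chosen disjunct, and closing under the implications of stage $t_j$. A countermodel exists if and only if, for some choice, each $\psi_j$ fails in $M_j$.

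Truth of the atoms $q_i$ and $s_{i,m}$, for $i<K$ in the latter case, is clearly decidable in a least chain. If stage $K$ does not occur, then $r_n$ is true only where a chosen disjunct has supplied it. If stage $K$ occurs, then some stage below $K$ does not, since the chain has at most $K$ models. In that case $s_{K-1,m}$ can be true only if some atom $s_{i,m}$ occurs in the sequent. There are finitely many such $m$, so truth of $r_n$ is again decidable. Validity in lengths less than $K$ is thus decidable. The last assertion follows from Theorem~\ref{thm:main}.
\end{proof}

\section{Related work}\label{sec:related}

\subsection{Normalization for extension types}
The closest results are those of Gratzer et al.\ \cite{GSACB} for meet semilattices, and of Sterling and Angiuli \cite{SA} for Cartesian cubical type theory. Frontiers and stabilized neutrals are due to \cite{SA}. Our reflection at extension types follows \cite{GSACB}; see also Coquand's note \cite{CoqExt}. Huang \cite{Huang} spells out the cubical normal forms, in which every cofibration is fully decomposed before it enters the context. This relies on the particular logic of faces, and Section~\ref{sec:cases} shows that no such effective procedure is available for every decidable logic. On the other hand, \cite{SA} covers Kan operations and univalence, and is not subsumed by our results.

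\subsection{Gluing and sheaves}
The displayed model and its evaluation at reflected variables follow Fiore \cite{Fiore}, Coquand \cite{Coq}, and Bocquet, Kaposi and Sattler \cite{BKS}. Sheaves were used to normalize case splits by Altenkirch, Dybjer, Hofmann and Scott \cite{ADHS}, for simply typed coproducts. The use of realignment to obtain strict computability structures comes from synthetic Tait computability \cite{SA,GSS}.

\subsection{Simplicial type theory and logics of shapes}
Kudasov, Sim and Ahrens \cite{KSA} describe the proof assistant Rzk, its checking algorithm, and its relation to the theory of \cite{RS}. We do not verify that algorithm or treat the subtyping of Rzk. Kraus \cite{Kraus} derives the rules for extension types within two-level type theory. Rose and Licata \cite{RL} show that entailment is coNP-complete for the common cubical logics. Theorem~\ref{thm:finite} shows that such a bound does not by itself make equality decidable. As formulas, chain sequents are a first-order form of linear nested sequents \cite{Lel}, and Lemma~\ref{lem:chains} is a Kripke completeness argument of a familiar kind. The new point is that they capture definitional equality exactly.

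\section{Conclusions and future work}

Extension types with case splitting admit normalization over every coherent theory. Over an effective theory, their definitional equality is decidable exactly when validity of chain sequents is. This condition is strictly stronger than decidability of entailment, and it follows from decidable entailment together with computable subtraction.

Our algorithm finds normal forms by search, and we make no claim about its efficiency. It would be useful to have a constructive version of the model, from which an evaluator could be extracted. We also leave open the addition of Kan operations over a general theory of shapes, and of propositions that depend on terms.

\end{document}
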